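\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\regret}{\mathrm{Regret}}
\newcommand{\Rad}{\mathfrak{R}^{\mathrm{ad}}_{d,\tau}}
\newcommand{\Rob}{\mathfrak{R}^{\mathrm{ob}}_{d,\tau}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\tail}{\bar{\Phi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ph}{\varphi}
\allowdisplaybreaks

\title{Linear Thompson Sampling Fails in Fixed Dimension\\
under Every Constant Inflation}
\author{Claude}
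\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frequentist guarantees for Thompson sampling (TS) in linear bandits with
general action sets multiply the posterior covariance by a factor $\tau$ of
order $d\log T$. The known counterexamples to exact TS need a dimension $d$
that grows with the horizon $T$, so they leave open whether TS has regret of
order $\sqrt{T}$ in each fixed dimension. We show that it does not. First, for
adaptive action sets we prove that the worst-case regret is
$\min\{T,T^{1/2+(d-1)/(4\tau)}\}$ up to logarithmic factors. Exact TS thus has
regret $T^{3/4}$ in the plane, and in dimension four it can have linear regret
almost surely. We deduce that no choice of $\tau$ improves on
$d^{3/2}\sqrt{T}$. Second, for every constant $\tau$ and every $\ep>0$ we give
a fixed dimension in which action sets chosen in advance force expected regret
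$T^{1-\ep}$. All lower bounds hold with correctly specified Gaussian noise.
\end{abstract}

\section{Introduction}
A learner in an unknown environment has to divide its effort between actions
that look good and actions that are informative. The linear bandit is the
basic model of this conflict when actions are described by features. In each
of $T$ rounds the learner picks a vector from a given subset of $\mathbb{R}^d$
and receives a noisy linear function of it. Up to logarithmic factors the best
worst-case regret is $d\sqrt{T}$ \citep{dani}, and optimistic policies attain
it even when the action sets react to the history \citep{abbasi}.

Thompson sampling (TS) \citep{thompson} draws a parameter from the posterior
and acts as if it were true. It is simple and performs well in experiments
\citep{chapelle}, and its regret averaged over the prior is
$\tilde{O}(d\sqrt{T})$ \citep{russo}. For a fixed parameter, \citet{ag_linear}
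and \citet{abeille17} proved the bound $\tilde{O}(d^{3/2}\sqrt{T})$ after
inflating the posterior covariance by a factor $\tau$ of order $d\log T$. This
raised the question of whether the inflation and the extra factor $\sqrt{d}$
are necessary \citep[Sect.\,8.1.2]{tutorial}.

Partial answers are known on both sides. \citet{abeille25} showed that no
inflation is needed on a fixed action set that is smooth and strongly convex.
In the work closest to ours, \citet{hb_worst} showed that exact TS ($\tau=1$)
can have linear regret for $\exp(\Omega(d))$ rounds, and \citet{zhang} gave a
related example for finite model classes. At the other extreme,
\citet{jaiswal} obtained a lower bound of order $d^{3/2}\sqrt{T}$ when the
inflation is proportional to $d$. Two questions remain. When $d$ is fixed, the
counterexamples only describe an initial period of bounded length, and they
are compatible with a bound $C(d)\sqrt{T}$ for exact TS. Does such a bound
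hold, at least up to logarithms or after a constant inflation? And can an
inflation between the two extremes do better than $d^{3/2}\sqrt{T}$?

In this paper we answer both questions in the negative. For adaptive action
sets, the setting of \citet{ag_linear}, we determine the exponent of $T$ in
the worst-case regret for every $d$ and every $\tau\ge1$. For exact TS it is
$1/2$ for $d=1$, $3/4$ for $d=2$ and $1$ for $d\ge3$. We also show that every
$\tau$ incurs regret at least of order $d^{3/2}\sqrt{T}$. Finally we remove
the adaptivity from the first conclusion: in a large but fixed dimension, a
deterministic sequence of action sets makes the expected regret almost linear.

Our starting point is the analysis of Gaussian bandits with unknown variances
by \citet{honda}. They hold the data fixed and express the time for which the
best arm is neglected as the reciprocal $1/p$ of a posterior tail probability,
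a quantity also used by \citet{ag_further}. Only afterwards do they integrate
over the data. A single integral then gives both the positive result and the
polynomial lower bound, the latter coming from rare runs in which TS stalls.
We use the same quantity for our upper and lower bounds. For action sets
chosen in advance we give the rare stalls a further role. Each of them stores
one bit in the posterior, and TS reads these bits back in later rounds. In
this way the policy does the work of an adaptive adversary itself.

Sect.\,\ref{sect_pre} describes the model and the policy, and
Sect.\,\ref{sect_main} states the results. Sect.\,\ref{sect_ineq} collects the
inequalities that we need. The upper bound is proved in
Sect.\,\ref{sect_upper}, and the lower bounds for adaptive and oblivious
action sets in Sects.\,\ref{sect_ad} and \ref{sect_ob}.

\section{Preliminaries}\label{sect_pre}
The unknown parameter $\theta^*\in\mathbb{R}^d$ satisfies $\|\theta^*\|\le1$.
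In round $t$ the learner is shown a nonempty compact subset $\cA_t$ of the
Euclidean unit ball, picks $a_t\in\cA_t$ and observes
$Y_t=\ip{a_t}{\theta^*}+\eta_t$, where the $\eta_t$ are independent
$\normal(0,1)$ variables. With $a_t^*$ a maximizer of $\ip{a}{\theta^*}$ over
$\cA_t$, we put
\[
\regret(T)=\sum_{t=1}^T\ip{a_t^*-a_t}{\theta^*}.
\]
The action sets are \emph{adaptive} if $\cA_t$ is a measurable function of the
earlier actions and rewards, and \emph{oblivious} if they form a deterministic
sequence. We write $\|a\|_V^2=a^\top Va$ and denote the standard normal upper
tail by $\tail$. Unless stated otherwise, $c$ and $C$ are positive absolute
constants whose values may change.

Under the prior $\normal(0,I)$ the posterior after $t$ rounds is
$\normal(\hat\theta_t,V_t^{-1})$, where
\[
V_t=I+\sum_{s\le t}a_sa_s^\top,\qquad
\hat\theta_t=V_t^{-1}\sum_{s\le t}a_sY_s .
\]
Algorithm \ref{alg_ts} is TS with inflation $\tau$. The number $\tau$ may
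depend on $d$ and $T$, and $\tau=1$ is exact TS. We denote by $\Rad(T)$ and
$\Rob(T)$ the suprema of $\E[\regret(T)]$ over $\theta^*$ and over adaptive
and oblivious action sets, respectively. Clearly $\Rob(T)\le\Rad(T)\le2T$.

\begin{algorithm}[t]
\caption{Linear Thompson Sampling}\label{alg_ts}
\begin{algorithmic}
\STATE \textbf{Parameter:} $\tau\ge1$.
\FOR{$t=1,2,\dots$}
\STATE Receive $\cA_t$ and draw
$\tilde\theta_t\sim\normal(\hat\theta_{t-1},\tau V_{t-1}^{-1})$.
\STATE Play a maximizer $a_t$ of $\ip{a}{\tilde\theta_t}$ over $\cA_t$ and
observe $Y_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Regret of Linear Thompson Sampling}\label{sect_main}
We begin with an upper bound that holds for every inflation.

\begin{theorem}\label{thm_upper}
For all $d\ge1$, $\tau\ge1$ and $T\ge3$,
\[
\Rad(T)\le C\sqrt{\tau}\,(d\log T)^2\,T^{\frac12+\frac{d-1}{4\tau}}.
\]
\end{theorem}

The next theorem shows that the exponent cannot be improved.

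\begin{theorem}\label{thm_ad}
Fix $d\ge2$ and $\tau\ge1$. There is $c_{d,\tau}>0$ such that, for all large
$T$,
\begin{equation}\label{eq_ad}
\Rad(T)\ge\frac{c_{d,\tau}}{\log T}
\min\left\{T,\;T^{\frac12+\frac{d-1}{4\tau}}\right\}.
\end{equation}
If $d>2\tau+1$, there are a parameter and adaptive action sets, not depending
on a horizon, for which $\regret(T)/T$ converges almost surely to a positive
constant. In both statements at most two actions per round are needed.
\end{theorem}

In particular exact TS can fail to learn in dimension four. A large $\tau$
lowers the exponent but explores too much, and no compromise between the two
effects attains the minimax rate $d\sqrt T$.

\begin{theorem}\label{thm_tuning}
For all $d\ge2$, $T\ge Cd^4$ and $\tau\ge1$,
\[
\Rad(T)\ge c\,d^{3/2}\sqrt{\frac{T\log T}{\log(d\log T)}}
\ge c\,d^{3/2}\sqrt{T}.
\]
\end{theorem}

Thus the inflation of \citet{ag_linear} is optimal up to logarithmic factors
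in the regret. Our last result shows that the failure in fixed dimension does
not require anyone to watch the learner.

\begin{theorem}\label{thm_ob}
For every $\tau\ge1$ and $\ep>0$ there is a dimension $d$ such that
\[
\Rob(T)\ge T^{1-\ep}\qquad\text{for all large }T.
\]
The action sets are finite, and the parameter $\theta^*$ does not depend on
$T$.
\end{theorem}

\begin{remark}
For fixed $d\ge2$, the least inflation giving $\Rad(T)=\tilde{O}(\sqrt T)$ has
order $\log T/\log\log T$. This order is sufficient by Theorem
\ref{thm_upper}, and it is necessary by Lemma \ref{lem_ad} below with
$\Delta=1/4$.
\end{remark}

\begin{remark}
The lower bounds are compatible with the Bayesian guarantee of \citet{russo},
because the bad parameters have small prior mass. Theorem \ref{thm_ob} is also
weaker than Theorem \ref{thm_ad} in three respects. Its dimension is very
large, its action sets depend on $T$, and it exhibits almost linear regret
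only on an event of probability $T^{-O(\ep)}$.
\end{remark}

\section{Inequalities for Gaussian Tails and Self-Normalized Sums}
\label{sect_ineq}
We use the standard estimates
\begin{equation}\label{eq_tail}
\frac{\e^{-z^2/2}}{\sqrt{2\pi}\,(1+z)}\le\tail(z)\le\e^{-z^2/2}
\qquad(z\ge0).
\end{equation}
We also use Ville's inequality: a nonnegative martingale started at $1$ ever
reaches a level $x$ with probability at most $1/x$.

In the next two statements $a_1,a_2,\dots$ are random vectors in
$\mathbb{R}^d$, and $\eta_t$ is standard normal given $a_t$ and the past. We
put $V_t=I+\sum_{s\le t}a_sa_s^\top$ and $S_t=S_0+\sum_{s\le t}a_s\eta_s$,
where $S_0$ is deterministic and $\|S_0\|\le1$. The proofs are in the
Appendix.

\begin{lemma}\label{lem_mix}
Let $Q\ge2$ and $\ell\ge1$. There is a nonnegative martingale $M_t$ with
$M_0=1$ such that, whenever $V_t\preceq QI$,
\[
\|S_t\|_{V_t^{-1}}^2\le\left(1+\frac1\ell\right)
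\log\left(75\,\ell\,(\log Q)^2\,Q^{d-1}M_t^2\right).
\]
\end{lemma}

\begin{corollary}\label{cor_mix}
If $d=1$, $Q\ge2$ and $z\ge1$, then
\[
\Pr\left[\exists t:\ V_t\le Q,\ |S_t|\ge z\sqrt{V_t}\right]
\le15\,z\,(\log Q)\,\e^{-z^2/2}.
\]
\end{corollary}

\begin{remark}
The single Gaussian mixture of \citet{abbasi} gives $Q^d$ in place of
$Q^{d-1}$, which would lead to the wrong exponent. We save one power by mixing
over the variance as well. Bounds in terms of the condition number, such as
those of \citet{whitehouse}, express the same saving.
\end{remark}

\section{Analysis for the Upper Bound}\label{sect_upper}
Let $\E_t$ and $\Pr_t$ be conditional on the first $t-1$ rounds, and define
\[
p_t=\Pr\nolimits_t\left[\ip{a_t^*}{\tilde\theta_t-\theta^*}\ge0\right],\qquad
z_t=\|\hat\theta_{t-1}-\theta^*\|_{V_{t-1}},\qquad
w_t=\E_t\|a_t\|_{V_{t-1}^{-1}}^2 .
\]
Following \citet{honda}, we bound the regret in terms of $1/p_t$ for fixed
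data and integrate afterwards. The first step is the following lemma, proved
in the Appendix. The square-root dependence on $1/p_t$ also appears in
\citet{hb_general}.

\begin{lemma}\label{lem_step}
$\E_t\ip{a_t^*-a_t}{\theta^*}\le3\sqrt{(\tau d+z_t^2)\,w_t/p_t}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Apply Lemma \ref{lem_mix} with $S_0=-\theta^*$, $Q=T$ and $\ell=d\log T$, so
that $z_t=\|S_{t-1}\|_{V_{t-1}^{-1}}$. The event
$\mathcal{E}_t=\{M_{t-1}\le T\}$ has probability at least $1-1/T$. On this
event the logarithm in Lemma \ref{lem_mix} is at most $C\ell$, and hence
\begin{equation}\label{eq_z}
z_t^2\le C\ell,\qquad z_t^2\le\log\left(C\ell^3T^{d-1}M_{t-1}^2\right).
\end{equation}
The Cauchy--Schwarz inequality gives $p_t\ge\tail(z_t/\sqrt\tau)$. By
\eqref{eq_tail}, \eqref{eq_z} and $\tau\ge1$,
\[
\E\left[\frac{\mathbf{1}_{\mathcal{E}_t}}{p_t}\right]
\le C\ell^2\,T^{\frac{d-1}{2\tau}}\,\E\left[M_{t-1}^{1/\tau}\right]
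\le C\ell^2\,T^{\frac{d-1}{2\tau}}.
\]
Since $x\le2\log(1+x)$ on $[0,1]$, we also have
$\sum_t\|a_t\|^2_{V_{t-1}^{-1}}\le2\log\det V_T\le C\ell$. The rounds in which
$\mathcal{E}_t$ fails contribute at most $2$ to the expected regret. Lemma
\ref{lem_step} and the Cauchy--Schwarz inequality now yield
\[
\E[\regret(T)]\le2+C\sqrt{\tau\ell}
\left(\sum_{t=1}^T\E[w_t]\right)^{1/2}
\left(\sum_{t=1}^T\E\left[\frac{\mathbf{1}_{\mathcal{E}_t}}{p_t}\right]
\right)^{1/2}
\le C\sqrt\tau\,\ell^2\,T^{\frac12+\frac{d-1}{4\tau}}.\qedhere
\]
\end{proof}

\section{Analysis for Adaptive Action Sets}\label{sect_ad}
The bounds for a finite horizon rest on two lemmas, one for small inflation
and one for large inflation.

\begin{lemma}\label{lem_ad}
Let $d\ge2$, $0<\Delta\le1/4$, $C_0=128\,\e^{16}$ and
\[
q=\left(\frac{T}{C_0d^2}\right)^{-(1-2\Delta)^2\frac{d-1}{2\tau}}.
\]
If $q\le1/16$, then $\Rad(T)\ge(\Delta/32)\min\{T,\sqrt{T/q}\}$.
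\end{lemma}

\begin{lemma}\label{lem_over}
If $d\ge2$ and $T\ge Cd^4$, then $\Rob(T)\ge c\min\{T,d\sqrt{\tau T}\}$.
\end{lemma}

Eq.\,\eqref{eq_ad} is Lemma \ref{lem_ad} with $\Delta=1/\log T$.

\begin{proof}[Proof of Theorem \ref{thm_tuning}]
Let $\tau_0=d\log T/(96\log(d\log T))$ and assume $T\ge C_0^2d^4$. If
$\tau\le\tau_0$, we use Lemma \ref{lem_ad} with $\Delta=1/4$, for which
$q\le T^{-d/(32\tau)}\le(d\log T)^{-3}\le1/16$. If $\tau>\tau_0$, we use Lemma
\ref{lem_over}. In both cases $\Rad(T)\ge c\min\{T,d\sqrt{\tau_0T}\}$. The
claim follows because $d^3\log T\le4T$.
\end{proof}

Lemma \ref{lem_over} is proved in the Appendix. We now describe the
construction for Lemma \ref{lem_ad}. It steers the covariates so that the
least squares error grows, an idea that \citet{lattimore} developed in
continuous time (see also \citealp{chen}). Our steering rule has the form of
the feedback code of \citet{sk}. Afterwards we offer a good action against the
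uninformative action $0$, as \citet{hb_worst} do.

Let $\theta^*=\Delta e_1$. At any time put
\[
F(\theta)=\|\theta\|^2+\sum_s(Y_s-\ip{a_s}{\theta})^2,\qquad
f(x)=\min_{\theta:\,\theta_1=x}F(\theta),\qquad Z=f(\Delta)-f(\Delta-1),
\]
and let $(\Delta-1,g_2,\dots,g_d)$ be the minimizer in $f(\Delta-1)$. We use
two kinds of rounds.
\begin{itemize}
\item A \emph{probe} of a coordinate $j\ge2$ offers the single action
$y(g_je_1+e_j)$, where $y=1/(2\max\{4\sqrt d,|g_j|\})$.
\item A \emph{trap} of size $\sigma\in(0,1]$ offers $\{0,\sigma e_1\}$.
Playing $0$ costs $\sigma\Delta$, and we call playing $\sigma e_1$ an
\emph{escape}.
\end{itemize}
Let $n_j=1+\sum y^2$ and $U_j=\sum y\eta$, where the sums run over the probes
of $j$ so far.

For fixed $\theta_1$ the function $F$ separates over the other coordinates. At
$\theta_1=\Delta$ a probe adds $(\eta-y\theta_j)^2$ to $F$, so the probes of
$j$ contribute $\sum\eta^2-U_j^2/n_j$ to $f(\Delta)$. At $\theta_1=\Delta-1$ a
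probe adds $(\eta-y(\theta_j-g_j))^2$ to $n_j(\theta_j-g_j)^2$. With
$n_j^+=n_j+y^2$, it therefore raises $f(\Delta-1)$ by $\eta^2(1-y^2/n_j^+)$
and moves $g_j$ by $y\eta/n_j^+$. Consequently
\begin{equation}\label{eq_Z}
Z=2\Delta-1+\sum_{\text{probes}}\frac{y^2\eta^2}{n_j^+}
-\sum_{j=2}^d\frac{U_j^2}{n_j}
-\sum_{\text{escapes}}(\sigma^2+2\sigma\eta).
\end{equation}
Moreover $\sum y^2/(n_j^+)^2\le1$ over the probes of $j$, so $g_j$ is a
martingale with second moment at most $1$.

If the posterior of $\theta_1$ is $\normal(\mu,v)$, then $f(x)-(x-\mu)^2/v$ is
constant in $x$. Thus $Z>0$ implies $\Delta-\mu>1/2$ and
$(\Delta-\mu)^2/v\ge Z$. In that case $-\mu\ge(1-2\Delta)(\Delta-\mu)$, and we
obtain
\begin{equation}\label{eq_escape}
\Pr\nolimits_t[\tilde\theta_{t,1}\ge0]
\le\exp\left(-\frac{(1-2\Delta)^2Z}{2\tau}\right).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_ad}]
Probe each coordinate $j\ge2$ exactly $k=\lfloor T/(2d)\rfloor$ times. In the
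remaining rounds, of which there are at least $T/2$, offer the trap of size
$\sigma=\min\{1,(4qT)^{-1/2}\}$.

By Doob's maximal inequality, with probability at least $15/16$ every $|g_j|$
stays below $4\sqrt d$. Then every probe uses $y_0=1/(8\sqrt d)$, and each
$n_j$ ends at $n=1+ky_0^2\ge T/(128d^2)$. Computed with $y=y_0$, the first sum
in \eqref{eq_Z} has mean at least $(d-1)(\log n-1)$ and variance at most
$2dy_0^2=1/32$. The second sum has mean at most $d-1$. By the inequalities of
Chebyshev and Markov, the probes end with
\[
Z\ge(d-1)(\log n-9)-2
\]
with probability at least $1-\frac1{16}-\frac1{32}-\frac18\ge\frac34$.

With probability at least $3/4$, the partial sums of $\sigma\eta$ over the
first $\lfloor\sigma^{-2}\rfloor$ escapes stay in $[-2,2]$. If both events
hold, then as long as there have been at most $\sigma^{-2}$ escapes we have
\begin{equation}\label{eq_level}
Z\ge(d-1)(\log n-9)-7\ge(d-1)\log\frac{T}{C_0d^2}.
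\end{equation}
By \eqref{eq_escape}, the expected number of escapes in rounds that start with
\eqref{eq_level} is at most $qT$. This number exceeds $\sigma^{-2}$ with
probability at most $qT\sigma^2\le1/4$. Hence, with probability at least
$1/4$, there are at most $\sigma^{-2}=\max\{1,4qT\}\le T/4$ escapes in total.
The expected regret is therefore at least $\sigma\Delta T/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ad}]
Only the almost sure statement remains. Choose $\Delta\in(0,1/4]$ and $\xi>1$
with $(1-2\Delta)^2(d-1)/(2\tau)>\xi$. In odd rounds, probe the coordinates
$2,\dots,d$ cyclically. In an even round $t$, offer the trap of size $1$ if
$\Pr_t[\tilde\theta_{t,1}\ge0]\le t^{-\xi}$, and offer $\{0\}$ otherwise.

The following statements hold almost surely. By the Borel--Cantelli lemma
there are finitely many escapes. Each $g_j$ converges, so $y$ is bounded away
from zero and $\log n_j/\log t\to1$. Over the probes of $j$ we have
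$\sum(y^2/n_j^+)^2\le1$. Hence $\sum y^2/n_j^+=\log n_j+O(1)$, and the
martingale $\sum(\eta^2-1)y^2/n_j^+$ converges. Corollary \ref{cor_mix} with
$Q=2^i$ and $z=i^{1/4}$, together with the Borel--Cantelli lemma, gives
$U_j^2/n_j=O(\sqrt{\log t})$.

Now \eqref{eq_Z} shows that $Z/\log t\to d-1$. By \eqref{eq_escape} the trap
is offered in all large even rounds, and so $\regret(T)/T\to\Delta/2$.
\end{proof}

\section{Analysis for Oblivious Action Sets}\label{sect_ob}
The probes of Sect.\,\ref{sect_ad} depend on the current estimate. An
oblivious adversary can only offer many probes at once and let TS select one.
We arrange that TS selects a probe near the peak of a sampled parabola. The
difficulty is that the sample is a noisy reading of the estimate. We overcome
it by building the estimate from binary digits that can be read reliably.

Fix $\tau\ge1$ and $0<\ep\le1/20$. It suffices to prove the bound
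$T^{1-400\tau\ep}$. We first take a large integer $H$ and then let $T$ be
large. In this section and in the proof of Lemma \ref{lem_sums}, the symbols
$O$, $o$ and $\asymp$ refer to $H\to\infty$, uniformly in $T$ and in all
indices. The implied constants and $c$ may depend on $\tau$ and $\ep$.

\subsection{Construction}
Define
\begin{gather*}
L=\sqrt{2\log H},\qquad R=\lceil H^{1/\tau}\rceil\le H,\qquad
N=\lfloor H^{1-4\ep}\rfloor,\qquad G=\lceil L^2\rceil,\qquad d=2+2NG,\\
K=\left\lceil\frac{64\tau\log T}{GL^2}\right\rceil,\qquad m=GK,\qquad
P_0=\lceil\ep mL^2\rceil,\qquad\psi_k=H^{-3k}.
\end{gather*}
The dimension $d$ does not depend on $T$. Write a parameter as
$\theta=(\theta_0,\lambda,u_1,v_1,\dots,u_{NG},v_{NG})$, and let $e_0$ and
$e_\lambda$ be the first two unit vectors. The true parameter is
$\theta^*=e_0$. To the \emph{block} $(u_j,v_j)$ we attach the parabola
$f_j(b)=u_j+v_jb-\lambda b^2/2$ and the actions $a_j(b,h)$ defined by
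\[
\ip{a_j(b,h)}{\theta}=\tfrac12\left(f_j(b)+hf_j'(b)\right).
\]
They lie in the unit ball for $|b|,|h|\le1/2$. The \emph{nodes} of level $k$
are the elements of $\cB_k=\{\sum_{i=1}^k\omega_i\psi_i:\omega_i\in\{0,1\}\}$,
with $\cB_0=\{0\}$. Distinct nodes of level $k$ are at least $\psi_k$ apart.

The first $P_0$ rounds offer $\{e_\lambda\}$. Then we treat the blocks one
after another, and for block $j$ we run the \emph{stages}
$(j,1),\dots,(j,K)$. With $\psi=\psi_k$, stage $(j,k)$ has three phases.
\begin{itemize}
\item[(I)] For $2H^{-2}\psi^{-4}$ rounds, offer
$\{a_j(b,h):b\in\cB_{k-1}\}$, where $h$ alternates between $\pm H\psi$.
\item[(II)] For $RH^{-4}\psi^{-4}$ rounds, offer
$\{a_j(b,h):b\in\cB_{k-1},\ h\in\{0,-H^2\psi\}\}$.
\item[(III)] For $2H\psi^{-4}$ rounds, offer $\{a_j(b,h):b\in\cB_k\}$, where
$h$ alternates between $\pm\psi/8$.
\end{itemize}
Let $t_0$ be the last round of the last stage. Since
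$H^{12K}=\e^{6KL^2}\le\e^{6m}$, for large $H$ and $T$ we have
\[
t_0\le P_0+10NGH^{12K+1}\le\e^{7m}\le T/2.
\]
Every later round offers the trap $\{0,\ \frac12(e_0/\log T-e_\lambda)\}$.

Informally, phase (II) is a bandit with one unknown arm, namely the slope of
$f_j$ at the current node. In most runs TS pulls this arm often and learns
that the slope is zero. With probability about $1/H$ the estimate lies $L$
standard deviations on the wrong side, and TS stalls as in the lower bound of
\citet{honda}. Later samples distinguish the two outcomes easily, and after a
stall phase (III) moves to a new node. The estimate then keeps a gain of about
$\log H$ in log-likelihood in favor of $\lambda=1$. With many blocks, stalls
are frequent enough for these gains to add up to a multiple of $\log T$.

We make this precise by a change of measure. Let $\Omega$ be the set of binary
arrays $\omega=(\omega_{jk})_{j\le NG,\,k\le K}$ with exactly $G$ ones for
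each $k$. Each array has $m$ ones, and $|\Omega|=\binom{NG}{G}^K\ge N^m$. This
is a pulse-position code of the kind that attains the capacity per unit cost
\citep{verdu}. Put $\ph_j=\sum_k\omega_{jk}\psi_k$, and let $\theta^\omega$ be
the parameter with $\theta_0=\lambda=1$ and $f_j(b)=-(b-\ph_j)^2/2$ for all
$j$. It serves only in the analysis, so its norm is irrelevant. We write
$\Pr_\omega$ and $\Pr_*$ for the laws of $(\tilde\theta_t,a_t,Y_t)_{t\le t_0}$
under $\theta^\omega$ and $\theta^*$.

\begin{lemma}\label{lem_events}
For large $H$ and $T$ there are disjoint events $\cG_\omega$,
$\omega\in\Omega$, determined by the first $t_0$ rounds, such that
\begin{itemize}
\item[(i)] $\Pr_\omega[\cG_\omega]\ge4^{-m}/2$;
\item[(ii)] on $\cG_\omega$ the density of $\Pr_\omega$ with respect to
$\Pr_*$ is at most $H^{(1+7\ep)m}$;
\item[(iii)] on $\cG_\omega$ the next sample of $\lambda$ has conditional mean
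at least $3/4$ and conditional variance at most $10\tau/(mL^2)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_ob}]
By (i), (ii) and $N\ge H^{1-4\ep}/2$, for large $H$ and $T$,
\[
\Pr\nolimits_*\Bigl[\bigcup_\omega\cG_\omega\Bigr]
\ge\tfrac12N^m4^{-m}H^{-(1+7\ep)m}\ge H^{-12\ep m}=\e^{-6\ep mL^2}
\ge T^{-390\tau\ep}.
\]
No action before the trap involves $\theta_0$, so its sample is
$\normal(0,\tau)$ and independent of the sample of $\lambda$. By (iii), on the
above union $\tilde\theta_0/\log T-\tilde\lambda$ is normal with mean at most
$-3/4$ and variance at most $1/(6\log T)$. It is nonnegative with probability
at most $T^{-27/16}$.

Playing $0$ leaves the posterior unchanged. Hence, with conditional
probability at least $1/2$, TS plays $0$ in all remaining rounds. There are at
least $T/2$ of them and each costs $1/(2\log T)$. The expected regret is
therefore at least $T^{1-390\tau\ep}/(8\log T)\ge T^{1-400\tau\ep}$.
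\end{proof}

\subsection{The Events $\cG_\omega$}
Fix $\omega$ and put $y_t=\ip{a_t}{\theta^\omega}$. From now on $\eta_t$
denotes $Y_t-y_t$, which is standard normal under $\Pr_\omega$. Let
\[
P=\sum y_t^2,\qquad W=\sum y_t\eta_t,
\]
where the sums run over all rounds so far.

We drop the block index and introduce coordinates $(\alpha,\beta,\gamma)$ by
\[
f(b)=\alpha+\beta(b-\ph)-\lambda(b-\ph)^2/2,\qquad\gamma=\lambda-1.
\]
If $a(b,h)$ is played and $w=b-\ph$, the residual is
$Y-\ip{a}{\theta}=\eta-g\alpha-x\beta-y\gamma$, where
\[
g=\frac12,\qquad x=\frac{w+h}2,\qquad y=-\frac{w(w/2+h)}2 .
\]
The prior on $(u,v)$ acts as two further observations of the block, with
$(g,x,y)$ equal to $(1,-\ph,-\ph^2/2)$ and $(0,1,\ph)$, and with $\eta=-y$. We
call them stage $0$. The sampling density of $\gamma$ and the pairs
$(\alpha,\beta)$ is then proportional to
\begin{equation}\label{eq_density}
\exp\left(-\frac1{2\tau}\Bigl((1+\gamma)^2
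+\sum(\eta-g\alpha-x\beta-y\gamma)^2\Bigr)\right).
\end{equation}
Here the sum covers all observations, each with the pair $(\alpha,\beta)$ of
its block, and the first $P_0$ rounds have $(g,x,y)=(0,0,1)$. For one block we
write $S_{gx}=\sum gx$, $S_{x\eta}=\sum x\eta$ and so on, summing over its
observations so far, stage $0$ included. We abbreviate
\[
\nu=S_{gg},\qquad n=S_{xx},\qquad\rho=S_{gx}/\sqrt{\nu n}.
\]

Consider stage $(j,k)$, and call $\omega_{jk}$ its \emph{digit}. In phases (I)
and (II) let $s=\psi_{k-1}$ and $b^\circ=\sum_{i<k}\omega_{ji}\psi_i$. In
phase (III) let $s=\psi_k$ and $b^\circ=\sum_{i\le k}\omega_{ji}\psi_i$. The
offered nodes are at least $s$ apart, $|h|\le s/8$ and
$0\le\ph-b^\circ\le2s/H^3$. More precisely,
\begin{equation}\label{eq_offset}
\begin{aligned}
\psi\le\ph-b^\circ&\le\psi+2\psi/H^3
&&\text{in phases (I) and (II) if the digit is $1$,}\\
0\le\ph-b^\circ&\le2\psi/H^3&&\text{in all other cases.}
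\end{aligned}
\end{equation}
A round is a \emph{hit} if the played node is $b^\circ$, and a \emph{miss}
otherwise. A hit with $h\ne0$ in phase (II) is a \emph{trial}. The definitions
give
\begin{equation}\label{eq_cases}
\begin{aligned}
&\text{miss:}&&|w|\ge s/2\ge4|h|,\quad|x|\le|w|,\quad|y|\le w^2;\\
&\text{hit with }h\ne0:&&|w|\le2|h|/H,\quad x=(1+o(1))h/2,\quad
y=-(1+o(1))wx;\\
&\text{hit with }h=0:&&x=w/2,\quad y=-wx/2.
\end{aligned}
\end{equation}
In all cases $|x|\ge|h|/4$. Hence each round of phase (III) adds at least
$\psi^4/1024$ to $\psi^2n$, and
\begin{equation}\label{eq_nlow}
\psi^2n\ge1/8\ \text{ after phase (I)},\qquad
\psi^2n\ge H/512\ \text{ after phase (III)}.
\end{equation}

Within the stage let $D=\sum_{\text{misses}}w^4$ and
$X=\psi^2\sum_{\text{trials}}x^2$. Put $\delta=L^{-1/2}$ and
\[
(\bar D,\kappa,\zeta)=
\begin{cases}
(1,\ \ep L,\ L^2/4)&\text{if the digit is }1,\\
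(1/H,\ (1-2\ep)L,\ L^3)&\text{if the digit is }0.
\end{cases}
\]
We define six types of \emph{failure}. The first four refer to the current
stage.
\begin{itemize}
\item[(a)] $D>\bar D$.
\item[(b)] $|\sum x\eta|>\kappa\sqrt n$ or $|\sum g\eta|>L\sqrt\nu$, where the
two sums run over the rounds of this stage only.
\item[(c)] Phase (II) ends with $\psi^2n<\zeta$.
\item[(d)] The digit is $1$ and $X>(1+2\ep)^2L^2+2$.
\item[(e)] $|W|>\delta P/4$ after some round $t\ge P_0$.
\item[(f)] The sample satisfies $|\tilde\gamma|>\delta$ in some round $t>P_0$.
\end{itemize}
In each round we first reveal $\tilde\gamma$ and check (f). Next we reveal the
rest of the sample and check (a), (c) and (d). Last we reveal the reward and
check (b) and (e). All processes are stopped at the first failure. We let
$\cG_\omega$ be the event that no failure occurs in the first $t_0$ rounds.

The following lemma is deterministic and is proved in the Appendix.

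\begin{lemma}\label{lem_sums}
The following hold after any round by the end of which no failure has
occurred.
\begin{itemize}
\item[(i)] A stage contributes to $P$ at most $(1+5\ep)L^2$ if its digit is
$1$, and at most $2/H$ if its digit is $0$. A completed stage with digit $1$
contributes at least $L^2/5$.
\item[(ii)] In every block, $\rho=O(1/L)$, $|S_{xy}|+|S_{x\eta}|=O(L\sqrt n)$
and $|S_{gy}|+|S_{g\eta}|=O(L\sqrt\nu)$.
\item[(iii)] If phase (I) of the current stage is complete, then
$|S_{x\eta}|\le(\kappa+1)\sqrt n$ in the current block.
\end{itemize}
Moreover, as long as (a) has not occurred, $n$ and $\nu$ grow by a factor of
at most $H^{14}$ within a stage.
\end{lemma}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem_stage}
Under $\Pr_\omega$, condition on a history without failure up to the start of
a stage. The probability that the first failure occurs in this stage and has
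one of the types (a)--(d) is at most $1/2$ if the digit is $1$, and at most
$1/(2N)$ if the digit is $0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem_events}]
Suppose that at least $P_0$ rounds have passed without failure, and integrate
all pairs $(\alpha,\beta)$ out of \eqref{eq_density}. With
$\Sigma=\left(\begin{smallmatrix}\nu&S_{gx}\\S_{gx}&n\end{smallmatrix}\right)$,
one block lowers the coefficients of $\gamma^2$ and $-2\gamma$ in the
quadratic form by
\[
(S_{gy},S_{xy})\,\Sigma^{-1}(S_{gy},S_{xy})^\top\quad\text{and}\quad
(S_{gy},S_{xy})\,\Sigma^{-1}(S_{g\eta},S_{x\eta})^\top,
\]
respectively. Both are $O(L^2)$ by Lemma \ref{lem_sums}(ii). Hence
\[
\tilde\gamma\sim\normal\left(\frac{W+O(dL^2)}{P+O(dL^2)},\
\frac{\tau}{P+O(dL^2)}\right).
\]
Since $P\ge P_0\to\infty$ as $T\to\infty$ and (e) has not occurred, for large
$T$
\begin{equation}\label{eq_gamma}
|\E_t\tilde\gamma|\le\delta/2,\qquad
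\mathrm{Var}_t(\tilde\gamma)\le2\tau/P .
\end{equation}

By \eqref{eq_gamma}, the first failure has type (f) with probability at most
$2t_0\e^{-\delta^2P_0/(16\tau)}$. Ville's inequality for
$\exp(\pm\delta W/4-\delta^2P/32)$ bounds the probability of (e) by
$2\e^{-\delta^2P_0/32}$. Since $\delta^2P_0\ge\ep mL$, the sum of the two
bounds is at most
\[
4\exp\left(7m-\frac{\ep mL}{32\tau}\right)\le\frac{4^{-m}}2 .
\]
Let $q_i$ be the probability that no failure occurs up to the end of the
$i$-th stage. Then $q_i\ge(1-\pi_i)q_{i-1}-\pi_i'$, where $\pi_i$ is the bound
of Lemma \ref{lem_stage} and $\pi_i'$ is the probability that the first
failure occurs in this stage and has type (e) or (f). There are $m$ digits
equal to $1$ and at most $Nm$ equal to $0$. Therefore
\[
\Pr\nolimits_\omega[\cG_\omega]
\ge2^{-m}\left(1-\frac1{2N}\right)^{Nm}-\frac{4^{-m}}2\ge\frac{4^{-m}}2,
\]
which is (i).

On $\cG_\omega$, Lemma \ref{lem_sums}(i) gives
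$mL^2/5\le P\le(1+6\ep)mL^2+2m+1$ at time $t_0$. The lower bound and
\eqref{eq_gamma} prove (iii). All actions up to time $t_0$ have mean zero
under $\theta^*$, so the logarithm of the density in (ii) is
\[
W+\frac P2\le\left(1+\frac\delta2\right)\frac P2
\le(1+7\ep)\frac{mL^2}2=(1+7\ep)\,m\log H .
\]

Finally consider phase (III) of stage $(j,K)$, in which $b^\circ=\ph_j$. On
$\cG_\omega$ we have $D\le1$, so at most $16\psi_K^{-4}$ of its
$2H\psi_K^{-4}$ rounds are misses. Thus $\ph_j$ is the node played most often
in this phase. The numbers $\ph_j$ determine $\omega$, so the events are
disjoint.
\end{proof}

\subsection{Analysis of One Stage}
\begin{proof}[Proof of Lemma \ref{lem_stage}]
We first describe one round. Condition on a past without failure and on a
value of $\tilde\gamma$ with $|\tilde\gamma|\le\delta$. By \eqref{eq_density},
$\sqrt n\,\tilde\beta$ is normal with variance $\tau/(1-\rho^2)$ and mean
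\[
\frac1{1-\rho^2}\left(\frac{S_{x\eta}-\tilde\gamma S_{xy}}{\sqrt n}
-\rho\,\frac{S_{g\eta}-\tilde\gamma S_{gy}}{\sqrt\nu}\right).
\]
The sampled parabola $\tilde f$ is concave and has its peak at
$\tilde\ph=\ph+\tilde\beta/(1+\tilde\gamma)$. By Lemma \ref{lem_sums},
\begin{equation}\label{eq_read}
\sqrt n\,(\tilde\ph-\ph)\sim\normal\bigl(\mu,(1+o(1))\tau\bigr),\qquad
|\mu|\le
\begin{cases}
O(L)&\text{in phase (I)},\\
\kappa+o(L)&\text{in phases (II) and (III)}.
\end{cases}
\end{equation}
The identity
\[
\tilde f(b)+h\tilde f'(b)
=\tilde f(\tilde\ph)-\frac{\tilde\lambda}2
\left((b+h-\tilde\ph)^2-h^2\right)
\]
shows that, if $(b,h)$ is played, then $b$ is an offered node nearest to
$\tilde\ph-h$. Hence
$|b-b^\circ|\le2|b^\circ+h-\tilde\ph|\le2|\tilde\ph-\ph|+s/2$, and a miss
implies
\begin{equation}\label{eq_miss}
|\tilde\ph-\ph|\ge s/4,\qquad|w|\le5|\tilde\ph-\ph| .
\end{equation}
In phase (II) a hit is a trial exactly when $\tilde f'(b^\circ)<0$, that is,
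when $\tilde\ph<b^\circ$. Ties have probability zero. We now bound the four
types of failure in turn.

\emph{Type (a).} Phases (I) and (II) have no misses if $k=1$. If $k\ge2$, they
have $s^2n\ge H/512$ by \eqref{eq_nlow}. Phase (III) has $s^2n\ge\zeta$
because (c) has not occurred. In each case where a miss is possible,
\eqref{eq_read} and $\ep\le1/20$ give $|\mu|\le s\sqrt n/8$. Put
$\xi=\sqrt n(\tilde\ph-\ph)-\mu$. By \eqref{eq_miss}, a miss implies
$|\xi|\ge s\sqrt n/8$ and $|w|\le10|\xi|/\sqrt n$. Therefore
\begin{equation}\label{eq_missprob}
\Pr[\text{miss}]=O(\e^{-cs^2n}),\qquad
\E[w^4\mathbf{1}_{\text{miss}}]=O(n^{-2}\e^{-cs^2n})=O(s^4\e^{-cs^2n}).
\end{equation}
Phases (I) and (II) have $O(\psi^{-4})$ rounds and $s=H^3\psi$, so they add
$O(H^{12}\e^{-cH})$ to the expectation of $D$. Phase (III) adds
\[
O\Bigl(\sum_{i\ge0}\psi^4\,\e^{-c(\zeta+i\psi^4/1024)}\Bigr)
=O(\e^{-c\zeta}).
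\]
By Markov's inequality, type (a) has probability $o(1)$ for digit $1$. For
digit $0$ it has probability $O(H^{13}\e^{-cH}+H\e^{-cL^3})=o(1/H)$.

\emph{Type (b).} Divide $x$ and $g$ by the square roots of the values of $n$
and $\nu$ at the start of the stage. Corollary \ref{cor_mix} with $Q=H^{14}$
then bounds the probability by $O(L^3)(\e^{-\kappa^2/2}+1/H)$. This is $o(1)$
for digit $1$, and it is $O(L^3H^{-(1-2\ep)^2})=o(1/N)$ for digit $0$.

\emph{Type (c).} Put $\Gamma=(H\psi)^{-4}\ge H^8$. Phase (II) has $R\Gamma$
rounds, and each trial adds between $1/(16\Gamma)$ and $1/\Gamma$ to both $X$
and $\psi^2n$. Suppose that $\psi^2n<\zeta$. By \eqref{eq_offset},
$\sqrt n(\ph-b^\circ)$ is at most $(1/2+o(1))L$ for digit $1$ and is $o(1)$
for digit $0$. For both digits
\[
\sqrt n(\ph-b^\circ)+\mu\le(1-2\ep+o(1))L.
\]
By \eqref{eq_tail}, \eqref{eq_read} and \eqref{eq_missprob}, the round is a
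trial with conditional probability at least
\[
H^{-((1-2\ep)^2+o(1))/\tau}-O(\e^{-cH})\ge H^{-(1-2\ep)/\tau}
\ge H^{2\ep/\tau}/R .
\]
If the first failure has type (c), this bound applies in all $R\Gamma$ rounds,
and yet there are fewer than $16L^3\Gamma$ trials. We compare with a binomial
variable of mean $H^{2\ep/\tau}\Gamma\ge32L^3\Gamma$. By the Chernoff bound
the probability is at most $\e^{-\Gamma}=o(1/H)$.

\emph{Type (d).} Let the digit be $1$. When $X$ first reaches $(1+2\ep)^2L^2$,
it exceeds this level by at most $1$. From then on $\psi\sqrt n\ge(1+2\ep)L$,
so that $\sqrt n(\ph-b^\circ)+\mu\ge(1+\ep-o(1))L$. Each later round is thus a
trial with conditional probability at most $H^{-(1+\ep)/\tau}$. The expected
further increase of $X$ is at most $RH^{-(1+\ep)/\tau}=o(1)$. Type (d)
requires a further increase of more than $1$, so it has probability $o(1)$.

The four bounds add up to $o(1)$ for digit $1$ and to $o(1/N)$ for digit $0$.
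\end{proof}

\section{Conclusion}
We studied linear Thompson sampling with the posterior covariance multiplied
by $\tau$. For adaptive action sets its worst-case regret has the exponent
$\min\{1,\frac12+\frac{d-1}{4\tau}\}$, and no value of $\tau$ improves on
$d^{3/2}\sqrt T$. For oblivious action sets and constant $\tau$, the exponent
tends to $1$ as the dimension grows.

We do not know the smallest dimension in which oblivious action sets force an
exponent above $1/2$. Our construction also relies on presenting the action
sets in a prescribed order. Whether exact TS can fail in a fixed dimension
with a single fixed action set, or with independent and identically
distributed action sets, remains open.

\appendix
\section*{Appendix: Proof of Lemmas}

\begin{proof}[Proof of Lemma \ref{lem_mix}]
For $u\in\mathbb{R}^d$ the process
$\exp(\ip{u}{S_t-S_0}-\frac12u^\top(V_t-I)u)$ is a martingale started at $1$.
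Averaging it over $u\sim\normal(S_0/r,I/r)$ gives the martingale
\[
M_t^{r}=\det\left(I+\frac{V_t-I}r\right)^{-1/2}
\exp\left(\frac12\|S_t\|^2_{(V_t+(r-1)I)^{-1}}-\frac{\|S_0\|^2}{2r}\right).
\]
Let $M_t$ be the average of $M_t^r$ over the powers of two in $[1,Q]$, of
which there are at most $3\log Q$.

Suppose that $V_t\preceq QI$, and let $\lambda_1$ be the least eigenvalue of
$V_t$. Take the largest power of two $r\le\max\{1,\lambda_1/\ell\}$. Then
$V_t+(r-1)I\preceq(1+1/\ell)V_t$. Since $r\ge\lambda_1/(2\ell)$, the
eigenvalue $\lambda_1$ contributes a factor of at most $3\ell$ to the
determinant. Each other eigenvalue contributes at most $Q$. Therefore
\[
\frac{\|S_t\|_{V_t^{-1}}^2}{1+1/\ell}
\le2\log(3M_t\log Q)+1+\log(3\ell Q^{d-1}),
\]
and the lemma follows from $27\e\le75$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_mix}]
Take $\ell=z^2$. Since $z^2/(1+z^{-2})\ge z^2-1$, the event implies
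$M_t^2\ge\e^{z^2-1}/(75z^2(\log Q)^2)$ for some $t$. Now apply Ville's
inequality and $75\e\le15^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_step}]
We omit the time indices and put $J(\theta)=\max_{a\in\cA}\ip a\theta$. On the
event $\mathcal{O}=\{\ip{a^*}{\tilde\theta-\theta^*}\ge0\}$ the played action
$a$ satisfies
\[
J(\theta^*)\le J(\tilde\theta)=\ip a{\tilde\theta}
\le J(\hat\theta)+\ip a{\tilde\theta-\hat\theta}.
\]
Also $J(\hat\theta)\le\E J(\tilde\theta)$ by convexity. Hence
\[
\E\ip{a^*-a}{\theta^*}\le
\E[\ip a{\tilde\theta-\hat\theta}\mid\mathcal{O}]
+\E\ip a{\tilde\theta-\theta^*}.
\]
By the Cauchy--Schwarz inequality the second term is at most
$\sqrt{w(\tau d+z^2)}$.

For the first term, $\E[\|a\|^2_{V^{-1}}\mid\mathcal{O}]\le w/p$. Let
$\xi=\tau^{-1/2}V^{1/2}(\tilde\theta-\hat\theta)$. If $a^*=0$, then
$\mathcal{O}$ is the sure event. Otherwise, after a rotation,
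$\mathcal{O}=\{\xi_1\ge b\}$ with $|b|\le z/\sqrt\tau$, and \eqref{eq_tail}
gives
\[
\E[\xi_1^2\mid\xi_1\ge b]=1+\frac{b\,\e^{-b^2/2}}{\sqrt{2\pi}\,\tail(b)}
\le2+2b^2 .
\]
In both cases
$\E[\|\tilde\theta-\hat\theta\|_V^2\mid\mathcal{O}]\le2(\tau d+z^2)$. The
first term is therefore at most $\sqrt{2(\tau d+z^2)w/p}$.
\end{proof}

The next proof uses the relation between regret and information on the ball
found by \citet{rt}.

\begin{proof}[Proof of Lemma \ref{lem_over}]
Let $\theta^*=e_1$. Offer $\{e_1\}$ in the first $\lceil T/2\rceil$ rounds and
the unit ball afterwards, and put $r=\E[\regret(T)]$. A subscript $\perp$
denotes the restriction to the coordinates $2,\dots,d$. The regret of round
$t$ is $\|a_t-e_1\|^2/2\ge\|a_{t,\perp}\|^2/2$, so
$\mathrm{tr}\,V_{t-1,\perp}\le d+2\,\regret(T)$.

Fix $t>\lceil T/2\rceil$. By Markov's inequality and \eqref{eq_z}, with
probability at least $1/2$ we have both
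$\mathrm{tr}\,V_{t-1,\perp}\le d+8r$ and $z_t^2\le Cd\log T\le T/2$.
Condition on such a past. Since $(V_{t-1}^{-1})_{11}\le2/T$, we have
$|\hat\theta_{t-1,1}|\le2$. By Chebyshev's inequality,
$|\tilde\theta_{t,1}|\le2+5\sqrt{2\tau/T}$ with probability at least $24/25$.

The covariance of $\tilde\theta_{t,\perp}$ dominates
$\tau(V_{t-1,\perp})^{-1}$, whose trace is at least $v=\tau(d-1)^2/(d+8r)$.
Every Gaussian vector $\xi$ satisfies $\E\|\xi\|^4\le3(\E\|\xi\|^2)^2$. The
Paley--Zygmund inequality therefore gives $\|\tilde\theta_{t,\perp}\|^2\ge v/2$
with probability at least $1/12$. Both events hold with probability at least
$1/24$. Since $a_t=\tilde\theta_t/\|\tilde\theta_t\|$, summing over $t$ gives
\[
r\ge cT\min\left\{1,\frac{v}{1+\tau/T}\right\}
\ge cT\min\left\{1,\frac{d^2\min\{\tau,T\}}{d+r}\right\}.
\]
Thus either $r\ge cT$ or $d+r\ge cd\sqrt{T\min\{\tau,T\}}$. This proves the
lemma once $T$ exceeds an absolute constant.
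\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_sums}]
We use \eqref{eq_offset} and \eqref{eq_cases} throughout. The misses of one
phase satisfy
\begin{equation}\label{eq_misssum}
\sum x^2\le\sum w^2\le4D/s^2,
\end{equation}
and the misses of the whole stage satisfy $\sum y^2\le D$. While $D\le1$, the
contributions of a stage to $\psi^2n$ are
\begin{itemize}
\item $O(1)$ from the misses and from the hits of phase (I);
\item $O(H^{-3})$ from the hits with $h=0$ in phase (II);
\item $X\le R\le H$ from the trials;
\item $O(H)$ from the hits of phase (III).
\end{itemize}
Let $n_k$ and $\nu_k$ be the values at the end of stage $k$ of the block. We
have $n_0\asymp1$ and $\nu_0=1$. By induction and \eqref{eq_nlow},
\begin{equation}\label{eq_geom}
n_k\asymp H\psi_k^{-2},\qquad\nu_k\asymp H\psi_k^{-4},\qquad
\psi_k^2n_{k-1}=O(H^{-5})\qquad(k\ge1).
\end{equation}
The upper bounds also hold inside an unfinished stage. This proves the last
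assertion of the lemma.

(i) Every hit has $|y|\le2|wx|$. For digit $0$ all hits have
$|w|\le2\psi/H^3$, so the stage contributes at most $O(H^{-5})+1/H\le2/H$ to
$P$. For digit $1$ the trials contribute $(1+o(1))X$. The other rounds of
phases (I) and (II) contribute $O(1)$, and phase (III) contributes at most
$O(H^{-5})+1$. The upper bound follows because (d) has not occurred and
$(1+2\ep)^2<1+5\ep$. At the end of phase (II) we have $\psi^2n=X+O(1)$. Since
(c) has not occurred, $X\ge L^2/4-O(1)$, which gives the lower bound.

(ii) We bound the contribution of one stage in terms of the values of $n$ and
$\nu$ at its end, or the current values if it is unfinished. By
\eqref{eq_geom} these bounds can be summed as a geometric series. Stage $0$
contributes $O(\ph)=O(H^{-3})$ to each of the five sums.

By (i) and the Cauchy--Schwarz inequality, a stage contributes at most
$2L\sqrt n$ to $|S_{xy}|$ and at most $2L\sqrt\nu$ to $|S_{gy}|$. Since (b)
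has not occurred, it contributes at most $L\sqrt n$ to $|S_{x\eta}|$ and at
most $L\sqrt\nu$ to $|S_{g\eta}|$.

It remains to show that a stage contributes $O(\sqrt{\nu n}/L)$ to $|S_{gx}|$.
Phase (II) is shorter than phase (I) by a factor of at least $H$. By the
Cauchy--Schwarz inequality it contributes at most $\sqrt{\nu n/H}$. In phases
(I) and (III) write $gx=h/4+gw/2$. The signs of $h$ alternate, so the terms
$h/4$ sum to at most $1/H\le\sqrt{\nu n}/H$ in absolute value. The other terms
sum to at most $(\nu\sum w^2)^{1/2}$. The hits have $|w|=O(|x|/H)$ and add
$O(n/H^2)$ to $\sum w^2$. Whenever a miss is possible we have $s^2n\ge L^2/4$,
by \eqref{eq_nlow} in phase (I) and by the absence of (c) in phase (III). By
\eqref{eq_misssum} the misses add $O(n/L^2)$ to $\sum w^2$, as required.

(iii) The current stage $k$ contributes at most $\kappa\sqrt n$ to
$|S_{x\eta}|$. The earlier stages contribute $O(L\sqrt{n_{k-1}})$, which is
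$o(\sqrt n)$ by \eqref{eq_nlow} and \eqref{eq_geom}.
\end{proof}

\end{document}
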